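\documentclass[10pt,letterpaper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=(\alph*)}
\setlist[enumerate,2]{label=(\roman*)}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\triv}{\mathbf{triv}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calX}{\mathcal{X}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
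\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Detecting relatively endotrivial complexes without vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{20J05, 20C05, 20C20}
\keywords{Endotrivial complex, relative projectivity, Brauer construction, $p$-permutation module}

\begin{abstract}
Miller proved that weak $V$-endotriviality and $V$-endosplit-triviality of a bounded complex of $p$-permutation modules can be read off from the homology of its Brauer constructions. We give a short proof which needs no vertices, Green correspondence, or mapping cones. It rests on an explicit formula in a permutation basis, Fitting's lemma, and a trace. We then recover Miller's theorems on endosplit $p$-permutation resolutions and on restriction to a Sylow $p$-subgroup.
\end{abstract}

\maketitle

\section{Introduction}

Projectivity relative to a module goes back to Okuyama \cite{O}: given a $kG$-module $V$, a module is \textit{$V$-projective} if it is isomorphic to a direct summand of some $V\otimes N$. Lassueur \cite{CL11} called a module $L$ \textit{$V$-endotrivial} if $L^*\otimes L\cong k\oplus M$ with $M$ a $V$-projective module. In \cite{M24b}, Miller carried this idea over to chain complexes, extending his work on endotrivial complexes \cite{M24a}. Two of his notions concern us here.

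\begin{definition}
A bounded complex $C$ of $p$-permutation $kG$-modules is called
\begin{enumerate}
\item \textit{weakly $V$-endotrivial} if $C^*\otimes C\simeq k[0]\oplus D$ for a bounded complex $D$ whose terms are $V$-projective;
\item \textit{$V$-endosplit-trivial} if $C^*\otimes C\simeq (k\oplus M)[0]$ for a $V$-projective module $M$.
\end{enumerate}
For $V=0$, both conditions read $C^*\otimes C\simeq k[0]$, and $C$ is then called \textit{endotrivial}.
\end{definition}

The main theorem of \cite{M24b} detects both properties on the Brauer constructions $C(P)$. Write $\calX_V$ for the set of $p$-subgroups $P\leq G$ with $V(P)=0$. Absolute $p$-divisibility is recalled in Section \ref{sec:pdiv}.

\begin{theorem}[{\cite[Theorem 1.2]{M24b}}]\label{thm:main}
Suppose that $V$ is an absolutely $p$-divisible $p$-permutation $kG$-module, possibly zero, and that $C$ is a bounded complex of $p$-permutation $kG$-modules.
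\begin{enumerate}
\item $C$ is weakly $V$-endotrivial precisely when $\dim_k H_*(C(P))=1$ for every $P\in\calX_V$.
\item These three conditions are equivalent:
\begin{enumerate}
\item $C$ is $V$-endosplit-trivial;
\item for each $p$-subgroup $P$, the homology of $C(P)$ is nonzero in exactly one degree, and it is one-dimensional if $P\in\calX_V$;
\item for each $p$-subgroup $P$, the homology of $C(P)$ is nonzero in exactly one degree, and the nonzero homology module of $C$ is $V$-endotrivial.
\end{enumerate}
\end{enumerate}
\end{theorem}

The difficulty lies in passing from local to global information. The only earlier proof of (a) known to us, \cite[Theorem 7.2]{M24b}, does this in three stages. It translates $V$-projectivity into a condition on vertices \cite[Theorem 3.7]{M24b}. It applies an extension of a theorem of Bouc \cite[Theorem 5.6]{M24a} to the mapping cone of $k[0]\to C^*\otimes C$. Finally, it extracts the trivial summand from the structure of that cone. Part (b) is reproved in \cite[Section 3]{M24c} using vertices and the Green correspondence. For $V=0$, one may also appeal to the conservativity theorem of Balmer and Gallauer \cite[Theorem 5.12]{BG22}.

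We need none of the three stages. The new step is to pair a differential with the coevaluation map $\eta$ of $V$:
\[(d_i,\eta)\colon D_i\longrightarrow D_{i-1}\oplus (V\otimes V^*\otimes D_i).\]
Where $V(P)\neq0$, the second component is injective on Brauer constructions. Where $V(P)=0$, exactness and induction make the first one injective. Thus the pair splits, and if $D$ has no contractible summands, Fitting's lemma shows that $\eta$ splits by itself. This is Proposition \ref{prop:key}, and both parts of the theorem follow from it.

The remaining ideas have earlier sources. The splitting criterion, Lemma \ref{lem:split}, is dual to \cite[Proposition 5.8.11]{L18}, and to our knowledge it originates with Bouc \cite{Bo98}. We prove it by a single formula, so that no local-to-global statement is quoted. When $V=0$, Proposition \ref{prop:key} reduces to the cancellation argument of \cite[Proposition 8.3]{M24b}. Testing $V$-projectivity on $V\otimes V^*\otimes M$ is standard \cite[Section 8]{C96}, as is splitting off $k$ by a trace \cite{AC86,BC86}.

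Section 2 contains the preliminaries and the splitting criterion, Section 3 the key proposition, and Section 4 the proof of Theorem \ref{thm:main}. Section 5, which that proof does not use, derives the other two theorems from the introduction of \cite{M24b}.

\textbf{Notation:} We fix a finite group $G$, an arbitrary field $k$ of characteristic $p>0$, and a Sylow $p$-subgroup $S$ of $G$. The set of $p$-subgroups of $G$ is $s_p(G)$. Modules are finite-dimensional, and tensor products and duals are taken over $k$. A $p$-permutation module is a module with an $S$-stable basis. Such modules are closed under direct sums, direct summands, duals, and tensor products \cite{Br85}, and their bounded complexes form the category $Ch^b({}_{kG}\triv)$. We write $\simeq$ for homotopy equivalence, $M[i]$ for the module $M$ placed in degree $i$, and $H_*$ for total homology.

\section{The Brauer construction and split injections}

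For $P\in s_p(G)$ and any $kG$-module $M$, the Brauer construction is the $kN_G(P)$-module
\[M(P)=M^P\Big/\sum_{Q<P}\tr^P_Q(M^Q).\]
It is an additive functor, so applied termwise it preserves homotopy equivalences. It vanishes on any $kP$-module induced from a proper subgroup $Q$, since every fixed vector of such a module is a trace from $Q$.

\begin{remark}
We recall four elementary facts; compare \cite{Br85}. Suppose $M$ has a $P$-stable basis $X$. The orbit sums form a basis of $M^P$, and the sums of the nontrivial orbits span the subspace of traces. Hence $M(P)=kX^P$, and the quotient map $M^P\to M(P)$ deletes the coordinates outside $X^P$. For $p$-permutation modules $M$, $N$, and $V$, this has the following consequences.
\begin{enumerate}[label=(B\arabic*)]
\item $\dim_k M\equiv\dim_k M(P)\pmod p$.
\item The natural maps $M(P)\otimes N(P)\to(M\otimes N)(P)$ and $M^*(P)\to M(P)^*$ are isomorphisms. By naturality, the same holds for bounded complexes.
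\item Every linear form on $M(P)$ is induced by a $P$-invariant linear form on $M$: extend it by zero on $X\setminus X^P$.
\item If $V(P)=0$, then $L(P)=0$ for every $V$-projective module $L$. Indeed, $\Res^G_PV$ is a sum of modules $k[P/Q]$ with $Q<P$, so its tensor product with any module is a sum of modules induced from proper subgroups.
\end{enumerate}
\end{remark}

\begin{lemma}\label{lem:split}
Let $f\colon M\to N$ be a homomorphism of $p$-permutation $kG$-modules. If $f(P)$ is injective for every $P\in s_p(G)$, then $f$ has a $kG$-linear left inverse.
\end{lemma}

\begin{proof}
If $\ell$ is a $kS$-linear left inverse, then $[G:S]^{-1}\sum_{g\in[G/S]}g\ell g^{-1}$ is a $kG$-linear one. So we may assume that $G$ is a $p$-group.

Choose a $G$-stable basis of $M$ and a set $T$ of representatives of its orbits. For $x\in T$, let $G_x$ be its stabilizer, and let $m_x$ denote the $x$-coordinate of a vector $m$. This coordinate is a linear form on $M(G_x)$, so it factors through the injective map $f(G_x)$. By (B3), there is a $G_x$-invariant linear form $\lambda_x$ on $N$ with $\lambda_x(f(m))=m_x$ for all $m\in M^{G_x}$. Define a $kG$-homomorphism $r\colon N\to M$ by
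\[r(n)=\sum_{x\in T}\ \sum_{g\in[G/G_x]}\lambda_x(g^{-1}n)\,gx.\]
If $m\in M^G$, then $f(m)$ is fixed as well, so $rf(m)=\sum_x\sum_g m_x\,gx=m$. Thus $\ker(rf)$ has no nonzero fixed vector. As $G$ is a $p$-group, $\ker(rf)=0$, and $(rf)^{-1}r$ is a left inverse of $f$.
\end{proof}

\subsection{Absolutely $p$-divisible modules}\label{sec:pdiv}

A module $V$ is \textit{absolutely $p$-divisible} \cite{BC86} if, after extending scalars to an algebraic closure $\overline{k}$, each of its direct summands has dimension divisible by $p$. This hypothesis enters only through the next lemma.

\begin{lemma}\label{lem:pdiv}
If $V$ is an absolutely $p$-divisible $p$-permutation module, then $S\in\calX_V$.
\end{lemma}

\begin{proof}
Let $\pi\in\End_{kS}(V)$ and set $\theta=\sum_{g\in[G/S]}g\pi g^{-1}\in\End_{kG}(V)$. The generalized eigenspaces of $\theta$ are direct summands of $\overline{k}\otimes V$, so $0=\trace(\theta)=[G:S]\trace(\pi)$. Thus $\trace(\pi)=0$. If an $S$-stable basis of $V$ had a fixed element, the coordinate projection onto it would be such a $\pi$ of trace $1$.
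\end{proof}

\begin{remark}
The converse follows from (B1). The definition in \cite{M24b} does not mention extension of scalars, but it is identified there with $V(S)=0$ and used in that form. No weaker reading is possible: if $V(S)\neq0$, then $\calX_V$ is empty and $C=0$ violates Theorem \ref{thm:main}(a).
\end{remark}

\section{Chain complexes of $V$-projective modules}

Call a bounded complex \textit{reduced} if it has no nonzero contractible direct summand. By induction on total dimension, every bounded complex is the direct sum of a reduced complex and a contractible one. We use Fitting's lemma in the following form. If $u$ is a chain endomorphism of a bounded complex $D$, then for large $t$ we have $D=\ker(u^t)\oplus\im(u^t)$, and $u$ is invertible on $\im(u^t)$.

\begin{prop}\label{prop:key}
Let $V$ be any $p$-permutation $kG$-module, let $D\in Ch^b({}_{kG}\triv)$ be reduced, and let $n\in\Z$. Suppose that $H_i(D(P))=0$ for all $i\geq n$ and all $P\in\calX_V$. Then $D_i$ is $V$-projective for all $i\geq n$.
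\end{prop}

\begin{proof}
Since $D$ is bounded, we may use descending induction. Let $i\geq n$ and assume that $D_{i+1}$ is $V$-projective. Let $c\in V\otimes V^*$ be the $G$-fixed element corresponding to $\id_V$, and consider
\[(d_i,\eta)\colon D_i\longrightarrow D_{i-1}\oplus(V\otimes V^*\otimes D_i),\qquad \eta(m)=c\otimes m.\]
Let $P\in s_p(G)$. If $V(P)=0$, then $D_{i+1}(P)=0$ by (B4), so $\ker d_i(P)=H_i(D(P))=0$. If $V(P)\neq0$, take a $P$-stable basis $B$ of $V$. Under (B2), the map $\eta(P)$ is given by tensoring with the nonzero vector $\sum_{v\in B^P}v\otimes v^*$, so it is injective. Hence Lemma \ref{lem:split} applies to $(d_i,\eta)$, and yields $kG$-homomorphisms $s$ and $\rho$ with
\[sd_i+\rho\eta=\id_{D_i}.\]

Extend $s\colon D_{i-1}\to D_i$ by zero to a map of degree one on $D$, and put $u=ds+sd$. On the Fitting summand $\im(u^t)$, the chain map $u$ is both invertible and null-homotopic. That summand is therefore contractible, hence zero. So $u$ is nilpotent, and so is its degree $i$ component $sd_i$. It follows that $\rho\eta=\id-sd_i$ is invertible, and $D_i$ is isomorphic to a direct summand of $V\otimes V^*\otimes D_i$.
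\end{proof}

\begin{corollary}\label{cor:zero}
Let $D\in Ch^b({}_{kG}\triv)$ satisfy $H_i(D(P))=0$ for all $i\neq0$ and all $P\in s_p(G)$. Then $D\simeq H_0(D)[0]$. If $D$ is reduced, then $D_i=0$ for all $i\neq0$.
\end{corollary}

\begin{proof}
Discarding a contractible summand, assume $D$ is reduced. Then $D^*$ is reduced too, and satisfies the hypothesis by (B2). Apply Proposition \ref{prop:key} to $D$ and to $D^*$, with $V=0$ and $n=1$.
\end{proof}

\section{The local characterizations of relative endotriviality}

For $C\in Ch^b({}_{kG}\triv)$, put $E=C^*\otimes C\cong\End_k(C)$. By (B2) and the K\"unneth formula, for every $P\in s_p(G)$ there is an isomorphism of graded $kN_G(P)$-modules
\begin{equation}\label{eq:kunneth}
H_*(E(P))\cong H_*(C(P))^*\otimes H_*(C(P)).
\end{equation}
In particular, $H_*(E(P))$ is zero, or one-dimensional, exactly when $H_*(C(P))$ is. It vanishes outside degree $0$ exactly when $C(P)$ has homology in at most one degree.

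\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) If $C$ is weakly $V$-endotrivial and $P\in\calX_V$, then $E(P)\simeq k[0]$ by (B4). So $\dim_kH_*(C(P))=1$ by \eqref{eq:kunneth}.

Conversely, suppose $\dim_kH_*(C(P))=1$ for all $P\in\calX_V$. By Lemma \ref{lem:pdiv}, this applies to $P=S$. By (B1), the Euler characteristic of $C$ therefore satisfies
\[\chi(C)\equiv\chi(C(S))=\pm1\pmod p.\]
We have $kG$-linear chain maps $k[0]\to\End_k(C)\to k[0]$, given in degree $0$ by $1\mapsto\id_C$ and $(\varphi_i)\mapsto\sum_i(-1)^i\trace(\varphi_i)$. Their composite is multiplication by $\chi(C)$, which is nonzero in $k$. So $k[0]$ is a direct summand of $E$, and
\begin{equation}\label{eq:decomp}
E\simeq k[0]\oplus D\qquad\text{with $D\in Ch^b({}_{kG}\triv)$ reduced.}
\end{equation}
For $P\in\calX_V$, the space $H_*(E(P))\cong k\oplus H_*(D(P))$ is one-dimensional, so $D(P)$ is acyclic. By Proposition \ref{prop:key}, every term of $D$ is $V$-projective.

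(b) Assume (i), say $E\simeq(k\oplus M)[0]$ with $M$ a $V$-projective module. Then $E(P)\simeq(k\oplus M(P))[0]$ for every $P$, so $C(P)$ has nonzero homology in exactly one degree. Now (ii) follows from (a), and (iii) follows from \eqref{eq:kunneth} with $P=1$.

Assume (ii). The proof of (a) gives \eqref{eq:decomp} with all terms of $D$ being $V$-projective. Each $E(P)$, and hence each $D(P)$, is exact outside degree $0$. By Corollary \ref{cor:zero} we have $D=D_0[0]$, which is (i).

Assume (iii), and let $L$ be the nonzero homology module of $C$. Corollary \ref{cor:zero} and \eqref{eq:kunneth} give $E\simeq(L^*\otimes L)[0]$. Since $L$ is $V$-endotrivial, (i) holds.
\end{proof}

\section{Endosplit resolutions, induction, and restriction to a Sylow $p$-subgroup}

For completeness, we derive \cite[Theorems 1.3 and 1.4]{M24b} from the results above. The strategy in this section is Miller's. We only need a vector space form of his Mackey formula \cite[Theorem 12.3]{M24b}, and we prove the case we need of Rickard's correspondence between summands of a module and of its resolution \cite[Section 7]{R96}.

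\begin{definition}
\begin{enumerate}
\item A complex $C\in Ch^b({}_{kG}\triv)$ is an \textit{endosplit $p$-permutation resolution} of $H_0(C)$ if it is exact outside degree $0$ and $C^*\otimes C$ is split, that is, homotopy equivalent to its homology \cite{R96}. We call any shift of such a complex \textit{endosplit}. By \eqref{eq:kunneth}, $C$ is endosplit exactly when $C^*\otimes C\simeq M[0]$ for some module $M$.
\item Let $H\leq G$. An endosplit complex $C$ of $kH$-modules is \textit{$G$-stable} if $C(P)$ and $C(Q)$ have their homology in the same degree whenever both are noncontractible and $P,Q\in s_p(H)$ are conjugate in $G$.
\end{enumerate}
\end{definition}

\begin{theorem}[{\cite[Theorem 1.4]{M24b}}]\label{thm:endosplit}
\leavevmode
\begin{enumerate}
\item A complex $C\in Ch^b({}_{kG}\triv)$ is endosplit if and only if each $C(P)$ has homology in at most one degree. In that case, every acyclic $C(P)$ is contractible.
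\item Let $C$ be an endosplit $p$-permutation resolution of a $kH$-module $N$, where $H\leq G$. Then $\Ind^G_HC$ is an endosplit $p$-permutation resolution, necessarily of $\Ind^G_HN$, exactly when $C$ is $G$-stable.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) If each $C(P)$ has homology in at most one degree, Corollary \ref{cor:zero} applies to $C^*\otimes C$ by \eqref{eq:kunneth}. Conversely, if $C^*\otimes C\simeq M[0]$, then $\End_k(C(P))\simeq M(P)[0]$ over $kN_G(P)$, so $C(P)$ has homology in at most one degree. If moreover $C(P)$ is acyclic, then $M(P)=0$, so $\End_k(C(P))$ is contractible. Its $N_G(P)$-fixed subcomplex is then acyclic, and $\id_{C(P)}$ is null-homotopic.

(b) A $p$-subgroup $P$ permutes the summands of $\Ind^G_HC=\bigoplus_{g\in[G/H]}g\otimes C$. A nontrivial orbit of summands is induced from a proper subgroup of $P$, so its Brauer construction is zero. Hence, as complexes of vector spaces,
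\begin{equation}\label{eq:ind}
(\Ind^G_HC)(P)\cong\bigoplus_{g\in[G/H],\ g^{-1}Pg\leq H}C(g^{-1}Pg).
\end{equation}
Up to $H$-conjugacy, every $G$-conjugate of $P$ contained in $H$ occurs on the right. The claim now follows from (a) and the exactness of induction.
\end{proof}

Let $\calE_k(G)$ be the group of homotopy classes of endotrivial complexes under $\otimes$. For endotrivial $C$, the \textit{h-mark} $h_C(P)$ is the degree of the one-dimensional space $H_*(C(P))$. The function $h_C$ is constant on conjugacy classes and compatible with restriction, and $h_{C\otimes D^*}=h_C-h_D$. Thus restriction maps $\calE_k(G)$ into the subgroup $\calE_k(S)^G$ of $G$-stable classes. We identify $\Hom(G,k^\times)$ with the group of one-dimensional modules placed in degree $0$.

\begin{theorem}[{\cite[Theorem 1.3]{M24b}}]
The sequence
\[0\to\Hom(G,k^\times)\to\calE_k(G)\xrightarrow{\Res^G_S}\calE_k(S)^G\to0\]
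is exact, and it is split by the retraction $[C]\mapsto H_{h_C(1)}(C)$.
\end{theorem}

\begin{proof}
By Corollary \ref{cor:zero}, an endotrivial complex whose h-marks vanish is homotopy equivalent to a one-dimensional module in degree $0$. Such a module is trivial on $S$. This identifies the kernel of restriction, and shows that a class in $\calE_k(S)$ is determined by its h-marks. The retraction is a homomorphism by the K\"unneth formula.

For surjectivity, let $D$ be a $G$-stable endotrivial complex of $kS$-modules, shifted so that $H_0(D)\cong k$. By Theorem \ref{thm:endosplit}, $I=\Ind^G_SD$ is an endosplit $p$-permutation resolution of $k[G/S]$. Since $\End_k(I)$ is homotopy equivalent to a module in degree $0$, the natural map
\[H_0\big(\End_k(I)^G\big)\longrightarrow H_0\big(\End_k(I)\big)^G\cong\End_{kG}(k[G/S])\]
is bijective. As $p\nmid[G:S]$, the module $k[G/S]$ has a direct summand $k$, and the projection onto it is therefore induced by a chain endomorphism $u$ of $I$. The Fitting summand $C=\im(u^t)$ of $I$ has homology $k$.

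For $P\leq S$, the complex $C(P)$ is a summand of $I(P)$, which is exact outside degree $h_D(P)$ by \eqref{eq:ind}. So $C$ is endosplit by Theorem \ref{thm:endosplit}(a), and since its homology is $k$, it is endotrivial. Finally, $\Res^G_SC$ and $D$ have the same h-marks, so $\Res^G_SC\simeq D$.
\end{proof}

\end{document}
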